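\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\heat}{(\partial_t-\Delta)}

\begin{document}

\title{A DIRECT PROOF THAT MEAN CURVATURE FLOW WITH FINITE INTEGRAL CURVATURE EXTENDS
\footnote{2020 Mathematics Subject Classification. 53E10; 35B44.
\newline\indent Keywords: Mean curvature flow, first singular time, integral
curvature, monotonicity formula.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xu, Ye and Zhao that a mean curvature
flow of closed hypersurfaces in $\R^{n+1}$ extends past a finite time if its
second fundamental form lies in $L^\alpha$ of space-time for some
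$\alpha\ge n+2$. Their two criteria involving the mean curvature follow at once.
The proof integrates one differential inequality in time. It uses no blow-up
sequence, compactness theorem, Sobolev inequality or iteration.
\end{abstract}

\section{Introduction}

Let $M$ be a closed manifold of dimension $n\ge1$ and let $0<T<\infty$.
Throughout this note, $F:M\times[0,T)\to\R^{n+1}$ is a smooth family of
immersions moving by mean curvature:
\[
\partial_tF=\Delta F=-H\nu .
\]
Here $\nu$ is a unit normal and $H$ is the trace of the second fundamental form
$A=(h_{ij})$. The Laplacian $\Delta$ and the measure $d\mu_t$ are those of the
induced metric $g_{ij}$ at time $t$. The flow \emph{extends past $T$} if it is
the restriction of a smooth flow on $[0,T')$ for some $T'>T$.

Huisken proved that \emph{the flow extends past $T$ if $|A|$ is bounded on
$M\times[0,T)$}; see \cite[Theorem 8.1]{H84}, and \cite[Section 2.4]{Man} for
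general closed immersions. Xu, Ye and Zhao \cite{XYZ} replaced this pointwise
bound by an integral one.

\begin{theorem}\label{A}
If $\int_0^T\!\int_M|A|^\alpha\,d\mu_t\,dt<\infty$ for some $\alpha\ge n+2$,
then the flow extends past $T$.
\end{theorem}

They also showed that, when the principal curvatures have a lower bound, it is
enough to control $H$.

\begin{theorem}\label{B}
Suppose that
\begin{itemize}
\item[\rm(i)] $h_{ij}\ge-Cg_{ij}$ on $M\times[0,T)$ for a constant $C>0$;
\item[\rm(ii)] $\int_0^T\!\int_M|H|^\alpha\,d\mu_t\,dt<\infty$ for some
$\alpha\ge n+2$.
\end{itemize}
Then the flow extends past $T$.
\end{theorem}

Their third result concerns mean convex initial data.

\begin{theorem}\label{C}
Suppose that
\begin{itemize}
\item[\rm(i)] $H(\cdot,0)>0$;
\item[\rm(ii)] $\int_0^T\!\int_M|H|^\alpha\,d\mu_t\,dt<\infty$ for some
$\alpha\ge n+2$.
\end{itemize}
Then the flow extends past $T$.
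\end{theorem}

Theorems \ref{B} and \ref{C} were found independently by Le and
\v{S}e\v{s}um \cite{LS1}. The proofs of Theorem \ref{A} in \cite{XYZ} and
\cite{LS2} rescale the flow at points of large curvature and pass to a limit.
They are brief, but they rest on a compactness theorem for flows of immersions
\cite{CH}. The other method in this literature is Moser iteration with the
Michael--Simon Sobolev inequality. It is combined with rescaling in
\cite{XYZ,LS1} to prove Theorems \ref{B} and \ref{C}, and in \cite{Le} to improve
Theorem \ref{A} by a logarithm.

We prove all three theorems without these tools. Multiplying $|A|^2$ by a
suitable function $\varphi(t)$ gives a subsolution of the heat equation whose
spatial maximum is exactly $-\varphi'/2$. We bound this maximum by integrating
against a Gaussian, and then integrate in time. The only facts about the flow
that we quote are Huisken's criterion above and the standard evolution
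equations, which the earlier proofs also use.

The ingredients have the following origins. Lemma \ref{mv} is a known
consequence of Huisken's monotonicity formula \cite{H90} in the weighted form of
Ecker and Huisken \cite{EH}; we prove it in full. Ecker \cite{E} combined a local
mean value inequality with rescaling to obtain curvature estimates from small
curvature integrals. The factor $\varphi$ adapts an argument of Weissler
\cite{W} for semilinear heat equations. It leads to a lower bound for
$\int_M|A|^\alpha d\mu_s$ at each time $s$ before a singularity, analogous to
Leray's bounds for the Navier--Stokes equations \cite{Ler}. Le and
\v{S}e\v{s}um \cite[Section 5]{LS2} obtained a lower bound for these integrals
from their $\varepsilon$-regularity theorem. Our contribution is the direct
derivation, which also gives an explicit constant.

The usual example, given in \cite{XYZ,LS1}, shows that the exponent $n+2$ cannot
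be lowered in any of the three theorems.

\begin{example}
A round sphere that disappears at time $T$ has radius $\sqrt{2n(T-t)}$, and
$|A|^2=H^2/n=1/(2(T-t))$. So $\int_M|A|^\alpha d\mu_t$ and
$\int_M|H|^\alpha d\mu_t$ are constant multiples of $(T-t)^{-(\alpha-n)/2}$,
which is integrable on $[0,T)$ exactly when $\alpha<n+2$.
\end{example}

\section{Mean curvature flow with an integral bound on $A$}

This section contains the proof of Theorem \ref{A}. We use two evolution
equations from \cite[Section 3]{H84}:
\begin{equation}\label{ev}
\partial_t\,d\mu_t=-H^2d\mu_t,\qquad \heat|A|^2=-2|\nabla A|^2+2|A|^4 .
\end{equation}
By a \emph{subsolution} we mean a function $u$, of class $C^2$ in space and
$C^1$ in time, with $\heat u\le0$.

\begin{lemma}\label{mv}
If $0\le s<t_0<T$ and $u\ge0$ is a subsolution on $M\times[s,t_0]$, then
\[
\max_Mu(\cdot,t_0)\le\big(4\pi(t_0-s)\big)^{-n/2}\int_Mu(\cdot,s)\,d\mu_s .
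\]
\end{lemma}

\begin{proof}
Fix $x_0\in M$ and translate so that $F(x_0,t_0)=0$. For $s\le t<t_0$ put
\[
\tau=t_0-t,\qquad \rho=(4\pi\tau)^{-n/2}e^{-|F|^2/4\tau},\qquad
q=\frac{\langle F,\nu\rangle}{2\tau}.
\]
From $\partial_tF=\Delta F=-H\nu$, $|\nabla F|^2=n$ and
$\big|\nabla|F|^2\big|^2=4|F|^2-4\langle F,\nu\rangle^2$ we get
\[
\frac{\partial_t\rho}{\rho}=\frac n{2\tau}-\frac{|F|^2}{4\tau^2}+Hq,\qquad
\frac{\Delta\rho}{\rho}=-\frac n{2\tau}+\frac{|F|^2}{4\tau^2}+Hq-q^2 .
\]
Thus $(\partial_t+\Delta-H^2)\rho=-(H-q)^2\rho$. By \eqref{ev} and integration
by parts,
\[
\frac d{dt}\int_Mu\rho\,d\mu_t
=\int_M\big[\heat u-(H-q)^2u\big]\rho\,d\mu_t\le0 .
\]

Take coordinates $z$ centered at $x_0$ for which the vectors
$\partial_iF(x_0,t_0)$ are orthonormal, and substitute $z=\sqrt\tau\,w$. For
fixed $w\in\R^n$, as $\tau\to0$, we have
$|F(\sqrt\tau\,w,t_0-\tau)|^2/\tau\to|w|^2$ and $\det g_{ij}\to1$. Discarding the
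integral outside the chart and applying Fatou's lemma, we find
\[
\int_Mu\rho\,d\mu_s\ge\lim_{t\nearrow t_0}\int_Mu\rho\,d\mu_t
\ge u(x_0,t_0)\int_{\R^n}(4\pi)^{-n/2}e^{-|w|^2/4}\,dw=u(x_0,t_0).
\]
Since $\rho(\cdot,s)\le(4\pi(t_0-s))^{-n/2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that the flow does not extend past $T$. By Huisken's criterion, the
continuous function $m(t)=\max_M|A|^2(\cdot,t)$ is unbounded as $t\to T$. Fix
$s\in[0,T)$, and for $s\le t<T$ set
\[
\varphi(t)=\exp\Big(-2\int_s^tm(r)\,dr\Big),\qquad v=\varphi|A|^2 .
\]
By \eqref{ev},
\begin{equation}\label{sub}
\heat v=-2\varphi|\nabla A|^2-2(m-|A|^2)\,v\le0 .
\end{equation}
Since $\alpha\ge2$, for each $\varepsilon>0$ the function
$u=(v+\varepsilon)^{\alpha/2}$ is a smooth, increasing, convex function of $v$.
So it is a subsolution too. Apply Lemma \ref{mv} to $u$, let $\varepsilon\to0$,
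and raise to the power $2/\alpha$. This gives, for $s<t<T$,
\begin{equation}\label{ode}
-\tfrac12\varphi'(t)=\varphi(t)m(t)
\le\big(4\pi(t-s)\big)^{-n/\alpha}\Big(\int_M|A|^\alpha d\mu_s\Big)^{2/\alpha}.
\end{equation}
In particular $\varphi m$ stays bounded as $t\to T$. Since $m$ does not, and
$\varphi$ is nonincreasing, $\varphi(t)\to0$ as $t\to T$. Also $\varphi(s)=1$.
Integrating \eqref{ode} over $(s,T)$, and using $\alpha>n$, we obtain
\[
\frac12\le\frac{\alpha}{\alpha-n}\,(4\pi)^{-n/\alpha}\,(T-s)^{1-n/\alpha}
\Big(\int_M|A|^\alpha d\mu_s\Big)^{2/\alpha}.
\]
That is,
\begin{equation}\label{rate}
\int_M|A|^\alpha d\mu_s\ge(4\pi)^{n/2}\Big(\frac{\alpha-n}{2\alpha}\Big)^{\alpha/2}
(T-s)^{-(\alpha-n)/2}\qquad\text{for all }s\in[0,T).
\end{equation}
For $\alpha\ge n+2$ the right side is not integrable on $[0,T)$, contrary to the
hypothesis.
\end{proof}

The same computation gives a criterion on single time slices. It is not needed
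for Theorems \ref{B} and \ref{C}.

\begin{theorem}\label{slice}
Let $\alpha>n$. If the flow does not extend past $T$, then \eqref{rate} holds.
In particular, the flow extends past $T$ if
$\liminf_{t\to T}\int_M|A|^\alpha d\mu_t<\infty$.
\end{theorem}

\begin{proof}
The derivation of \eqref{rate} used only that $\alpha>n$ and that
$u=(v+\varepsilon)^{\alpha/2}$ is a subsolution. We checked the latter for
$\alpha\ge2$. For $1<\alpha<2$, which can occur only when $n=1$, it follows from
\eqref{sub} and $|\nabla v|^2\le4\varphi v|\nabla A|^2$:
\begin{align*}
\heat u&=\frac\alpha2(v+\varepsilon)^{\alpha/2-1}
\Big[\heat v+\Big(1-\frac\alpha2\Big)\frac{|\nabla v|^2}{v+\varepsilon}\Big]\\
&\le\alpha(1-\alpha)(v+\varepsilon)^{\alpha/2-1}\varphi|\nabla A|^2\le0 .\qedhere
\end{align*}
\end{proof}

\begin{remark}
The sphere shows that the power of $T-s$ in \eqref{rate} is sharp. Theorem 2.1 of
the May 2009 preprint \cite{XYZ} states the time-slice criterion for all
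$\alpha\ge n$. The endpoint $\alpha=n$ must be excluded, because
$\int_M|A|^nd\mu_t$ is constant on a shrinking sphere.

If $\alpha>n$ and $n/\alpha+2/\beta=1$, then \eqref{rate} reads
$(\int_M|A|^\alpha d\mu_s)^{\beta/\alpha}\ge c(n,\alpha)/(T-s)$ with
$c(n,\alpha)>0$. So it also gives the mixed-norm criterion of \cite{LS2}: the
flow extends if the left side is integrable on $[0,T)$.
\end{remark}

\section{Mean curvature flow with an integral bound on $H$}

In both remaining theorems, hypothesis (i) bounds $|A|$ pointwise in terms of
$H$, so that Theorem \ref{A} applies directly.

\begin{proof}[Proof of Theorem \ref{B}]
The principal curvatures satisfy $\kappa_i\ge-C$, so
\[
|A|\le\sum_i|\kappa_i|\le\sum_i(\kappa_i+2C)=H+2nC .
\]
By \eqref{ev}, $\int_0^T\mu_t(M)\,dt\le T\mu_0(M)<\infty$. Hence (ii) implies
$\int_0^T\!\int_M|A|^\alpha d\mu_t\,dt<\infty$, and the flow extends by Theorem
\ref{A}.
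\end{proof}

For mean convex flows we use the well-known bound $|A|\le cH$ (see
\cite{HS}), whose proof we include.

\begin{proof}[Proof of Theorem \ref{C}]
The mean curvature satisfies $\heat H=|A|^2H$ \cite[Section 3]{H84}, so it stays
positive by the maximum principle. Hence $|A|$ is positive and smooth. By
\eqref{ev} and $\big|\nabla|A|\big|\le|\nabla A|$,
\[
\heat|A|=|A|^3-\frac{|\nabla A|^2-\big|\nabla|A|\big|^2}{|A|}\le|A|^3 .
\]
Let $c$ be the maximum of $|A|/H$ at $t=0$. Then $f=|A|-cH$ satisfies
$\heat f\le|A|^2f$ and $f(\cdot,0)\le0$. The maximum principle, applied on each
$[0,t_0]$ with $t_0<T$, gives $|A|\le cH$ on $M\times[0,T)$. Now (ii) and Theorem
\ref{A} show that the flow extends.
\end{proof}

Raising \eqref{rate} to the power $2/\alpha$ and letting $\alpha\to\infty$
recovers Huisken's bound $\max_M|A|^2(\cdot,s)\ge1/(2(T-s))$ from \cite{H90},
which is an equality for round spheres. Our argument does not identify the best
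constant for finite $\alpha$.

\begin{question}
Let $n<\alpha<\infty$. Among closed immersed hypersurfaces of $\R^{n+1}$, do
round spheres minimize $T^{(\alpha-n)/2}\int_M|A|^\alpha d\mu_0$, where $T$ is
the first singular time?
\end{question}

\begin{thebibliography}{99}

\bibitem{CH} J. Chen and W. He, \emph{A note on singular time of mean curvature
flow}, Math. Z. \textbf{266} (2010), 921--931.

\bibitem{E} K. Ecker, \emph{On regularity for mean curvature flow of
hypersurfaces}, Calc. Var. Partial Differential Equations \textbf{3} (1995),
107--126.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire
graphs}, Ann. of Math. \textbf{130} (1989), 453--471.

\bibitem{H84} G. Huisken, \emph{Flow by mean curvature of convex surfaces into
spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{H90} G. Huisken, \emph{Asymptotic behavior for singularities of the
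mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Mean curvature flow
singularities for mean convex surfaces}, Calc. Var. Partial Differential
Equations \textbf{8} (1999), 1--14.

\bibitem{Le} N. Q. Le, \emph{Blow up of subcritical quantities at the first
singular time of the mean curvature flow}, arXiv:1002.4669.

\bibitem{LS1} N. Q. Le and N. \v{S}e\v{s}um, \emph{On the extension of the mean
curvature flow}, arXiv:0905.0936.

\bibitem{LS2} N. Q. Le and N. \v{S}e\v{s}um, \emph{The mean curvature at the
first singular time of the mean curvature flow}, Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire \textbf{27} (2010), 1441--1459.

\bibitem{Ler} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant
l'espace}, Acta Math. \textbf{63} (1934), 193--248.

\bibitem{Man} C. Mantegazza, \emph{Lecture Notes on Mean Curvature Flow},
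Progress in Mathematics \textbf{290}, Birkh\"auser, Basel, 2011.

\bibitem{W} F. B. Weissler, \emph{Existence and non-existence of global
solutions for a semilinear heat equation}, Israel J. Math. \textbf{38} (1981),
29--40.

\bibitem{XYZ} H.-W. Xu, F. Ye and E.-T. Zhao, \emph{Extend mean curvature flow
with finite integral curvature}, arXiv:0905.1167.

\end{thebibliography}

\end{document}
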